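\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\title[Warning's Second Theorem by Isolating a Solution]{Warning's Second Theorem with Restricted Variables, by Isolating a Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Restricted Variable Warning's Second Theorem of Clark, Forrow and Schmitt. By the pigeonhole principle, a system with few solutions in a box, but at least one, has exactly one solution in some large sub-box. So the theorem follows from its own corollary, Brink's Theorem, which we prove by repeated division by a linear polynomial. Neither the Alon-F\"uredi Theorem nor the Schanuel-Brink operator is needed.
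\end{abstract}

\maketitle

\noindent
Throughout, $p$ is a prime and $q = p^{\ell}$. A \textbf{box} is a product $A = \prod_{i=1}^n A_i$ of nonempty finite sets. Constant polynomials, including $0$, have degree $0$. The definition of $\mm(a_1,\ldots,a_n;N)$ is recalled in \S 2.1.

\section{Introduction}
\noindent
In 1935 Chevalley showed that a polynomial system of low degree over a finite field never has a unique solution. In the next article of the same journal, Warning showed that if it has one solution then it has a great many.

\begin{thm}
\label{CW}
Let $P_1,\ldots,P_r \in \F_q[t_1,\ldots,t_n]$ have degrees summing to $d < n$, and let $\zz$ be the number of their common zeros in $\F_q^n$. \\
a) (Chevalley's Theorem \cite{Chevalley35}) $\zz \neq 1$. \\
b) (Warning's Second Theorem \cite{Warning35}) If $\zz \neq 0$, then $\zz \geq q^{n-d}$.
\end{thm}

\noindent
Combinatorial problems call for congruences modulo prime powers, in variables confined to prescribed sets. Schanuel \cite{Schanuel74} extended part a) in this direction, and both parts are now known in the following setting, which we keep for the rest of the paper.

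Let $R$ be the ring of integers of a number field $K$, and let $\pp$ be a prime ideal with $R/\pp \cong \F_q$. Let $A = \prod_{i=1}^n A_i \subset R^n$ be a box such that no $A_i$ has two distinct elements congruent modulo $\pp$, and write $a_i = \# A_i$. Given $P_1,\ldots,P_r \in R[t_1,\ldots,t_n]$ and $v_1,\ldots,v_r \in \Z^+$, put
\[ Z_A = \{ x \in A \mid P_j(x) \in \pp^{v_j} \text{ for all } j \}, \quad \zz_A = \# Z_A, \quad \delta = \sum_{j=1}^r (q^{v_j}-1) \deg P_j. \]

\begin{thm}(Brink's Theorem in a Number Field \cite{Brink11}, \cite[Thm.~3.1]{CFS17})
\label{BRINK}
If $\zz_A = 1$, then $\sum_{i=1}^n (a_i - 1) \leq \delta$.
\end{thm}

\noindent
The case $K = \Q$ was found earlier by Schauz \cite{Schauz08} and by Wilson; see \cite[\S 1.2]{Clark15}. Our subject is the quantitative form due to Clark, Forrow and Schmitt.

\begin{thm}(Restricted Variable Warning's Second Theorem \cite[Thm.~1.6]{CFS17})
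\label{MAIN} \\
a) Either $\zz_A = 0$ or $\zz_A \geq \mm(a_1,\ldots,a_n; a_1 + \ldots + a_n - \delta)$. \\
b) Part a) contains Theorems \ref{CW}b) and \ref{BRINK}. \\
c) (\textbf{Boolean Case}) If $A = \{0,1\}^n$, then $\zz_A = 0$ or $\zz_A \geq 2^{n-\delta}$.
\end{thm}

\noindent
Both earlier proofs known to us rest on the \textbf{Alon-F\"uredi Theorem} \cite{AF93}, a lower bound for the number of points of a box at which a polynomial is nonzero. In \cite{CFS17} it is applied over $\F_q$, after the Schanuel-Brink operator has turned each congruence into a system of congruences modulo $\pp$. Clark \cite{Clark15} replaced the operator by a lemma on valuations. In exchange he needed Alon-F\"uredi over a ring with zero divisors, which he obtained from a Punctured Combinatorial Nullstellensatz, following Ball and Serra \cite{BS09}. The simplest complete argument we can assemble from the literature is Clark's, with the later proof of Alon-F\"uredi by Bishnoi, Clark, Potukuchi and Schmitt \cite{BCPS18}. That proof reduces the polynomial modulo the ideal of the box and then inducts on leading coefficients, using a one-variable root bound over rings and a recursive inequality for $\mm$.

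We show that this counting theory can be left out, because \emph{Theorem \ref{BRINK} already implies Theorem \ref{MAIN}}. The link is a pigeonhole statement about finite sets, Lemma \ref{ISOLATE}, which isolates one solution in a large sub-box. The algebra then has only a single solution to deal with, and for that it is enough to divide by linear polynomials over the field $K$. We prove every step, including Theorem \ref{BRINK}.

The ingredients have precedents. Lemma \ref{DETECT} is a case of Clark's valuation lemma \cite[Lemma 2.1]{Clark15}, which generalizes one of Alon, Friedland and Kalai \cite{AFK84}; we have only normalized it so that no valuation has to be computed. The division step in \S 3.1 is borrowed from Micha\l ek's proof of the Combinatorial Nullstellensatz \cite{Michalek10}. On $\{0,1\}^n$, Lemma \ref{ISOLATE} is the familiar halving argument for witness sets (see \cite{KLRS96}). Kawa\l ek and Krzaczkowski \cite{KK20} pass to smallest nonempty slices to get a weak form of Theorem \ref{CW}b), and the number of nonempty slices also figures in the Ball-Serra induction. What we have not found elsewhere is Lemma \ref{ISOLATE} for general boxes, where the point is to \emph{retain the empty slices}, and the resulting deduction of Theorem \ref{MAIN} from Theorem \ref{BRINK}.

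The proof occupies \S 2, \S 3.1 and \S 3.2. Two by-products follow in \S 3.3 and \S 4.

\section{Preliminaries}

\subsection{Balls in Bins}
Let $a_1,\ldots,a_n \in \Z^+$, and let $N \leq \sum_i a_i$ be an integer. If $N \geq n$, then $\mm(a_1,\ldots,a_n;N)$ is the least value of $y_1 \cdots y_n$ over integers $1 \leq y_i \leq a_i$ with sum $N$. If $N < n$, it is $1$. Lowering a $y_i$ lowers the product, so for integers $1 \leq y_i \leq a_i$ we have
\begin{equation}
\label{BINS}
y_1 + \ldots + y_n \geq N \implies y_1 \cdots y_n \geq \mm(a_1,\ldots,a_n;N).
\end{equation}

\subsection{Isolating a Point}

\begin{lemma}
\label{ISOLATE}
Let $Z$ be a nonempty subset of a box $\prod_{i=1}^n A_i$. There are subsets $B_i \subset A_i$ such that $B = \prod_{i=1}^n B_i$ contains exactly one point of $Z$ and
\[ \# Z \geq y_1 \cdots y_n, \quad \text{where } y_i = \# A_i - \# B_i + 1. \]
\end{lemma}
\begin{proof}
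Put $Z_0 = Z$, and do the following for $i = 1,\ldots,n$ in turn. Let $y_i$ be the number of values taken by the $i$th coordinate on $Z_{i-1}$. Among these values let $z_i$ be one that is taken least often, and delete the other $y_i - 1$ from $A_i$ to get $B_i$. (Values that are not taken at all stay in $B_i$.) Put
\[ Z_i = \{ x \in Z_{i-1} \mid x_i \in B_i \} = \{ x \in Z_{i-1} \mid x_i = z_i \}, \]
so that $1 \leq \# Z_i \leq \# Z_{i-1}/y_i$. At the end, $Z \cap B = Z_n = \{(z_1,\ldots,z_n)\}$ and $\# Z \geq y_1 \cdots y_n$.
\end{proof}

\subsection{Detecting a Congruence}
Let $\ord: K \to \Z \cup \{\infty\}$ be the $\pp$-adic valuation. For $v \in \Z^+$, choose a set $S \subset R$ of representatives for the $q^v - 1$ nonzero classes of $R/\pp^v$, and put
\[ \chi_v(t) = \prod_{s \in S} \frac{s+t}{s} \in K[t]. \]
This polynomial has degree $q^v - 1$ and plays the part of Chevalley's $1 - t^{q-1}$.

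\begin{lemma}
\label{DETECT}
Let $c \in R$. Then $\ord \chi_v(c) = 0$ if $c \in \pp^v$, and $\ord \chi_v(c) > 0$ otherwise.
\end{lemma}
\begin{proof}
All elements of a nonzero class modulo $\pp^v$ have the same valuation, which is less than $v$. The numerators $s + c$ represent every class but that of $c$, and the denominators $s$ represent every class but that of $0$. So if $c \in \pp^v$, their valuations cancel in pairs. If not, they cancel in pairs except for one numerator in the class of $0$, of valuation at least $v$, and one denominator in the class of $c$, of valuation less than $v$.
\end{proof}

\section{The Restricted Variable Warning's Second Theorem}

\subsection{Brink's Theorem in a Number Field}

\begin{proof}[Proof of Theorem \ref{BRINK}]
Let $Z_A = \{z\}$. The polynomial $F = \prod_{j=1}^r \chi_{v_j}(P_j)$ in $K[t_1,\ldots,t_n]$ has degree at most $\delta$, and by Lemma \ref{DETECT},
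\begin{equation}
\label{PEAK}
\ord F(z) = 0, \qquad \ord F(x) > 0 \ \text{ for all } x \in A \setminus \{z\}.
\end{equation}
Suppose that some $A_i$ has an element $b \neq z_i$. Divide $F$ by $t_i - b$:
\[ F = (t_i - b) Q + H, \qquad H = F|_{t_i = b}. \]
Every value of $H$ on $A$ is a value of $F$ on $A \setminus \{z\}$, so it has positive valuation. For $x \in A$ with $x_i \neq b$ we have $\ord(x_i - b) = 0$, and hence $\ord Q(x) = \ord(F(x) - H(x))$. Thus (\ref{PEAK}) remains true if we delete $b$ from $A_i$ and replace $F$ by $Q$. In particular $Q \neq 0$, so $\deg Q < \deg F$.

We can perform this step $\sum_i (a_i - 1)$ times, until the box has shrunk to $\{z\}$. The degree drops each time, so $\sum_i (a_i - 1) \leq \delta$.
\end{proof}

\subsection{Proof of the Restricted Variable Warning's Second Theorem}

\begin{proof}
a) Suppose $Z_A \neq \varnothing$, and apply Lemma \ref{ISOLATE} to $Z_A$. The system has exactly one solution in the box $B$, so Theorem \ref{BRINK} gives
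\[ \sum_{i=1}^n (a_i - y_i) = \sum_{i=1}^n (\# B_i - 1) \leq \delta. \]
By (\ref{BINS}), $\zz_A \geq y_1 \cdots y_n \geq \mm(a_1,\ldots,a_n; a_1 + \ldots + a_n - \delta)$.

\smallskip \noindent
b) If $\delta < \sum_i (a_i - 1)$, then the last argument of $\mm$ exceeds $n$, so the bound in a) is at least $2$. This is Theorem \ref{BRINK}. Next, for integers $a \geq 2$ and $k \geq 0$ we have
\begin{equation}
\label{EQUAL}
\mm(a,\ldots,a; na - (a-1)k) \geq a^{n-k}.
\end{equation}
This is clear if $k > n$. Otherwise, concavity of the logarithm gives $y_i \geq a^{(y_i-1)/(a-1)}$ for $1 \leq y_i \leq a$, and these exponents add up to $n-k$ when $\sum_i y_i = na - (a-1)k$.

To get Theorem \ref{CW}b), let $\pp$ be a prime over $p$ in $K = \Q(\zeta_{q-1})$. Its residue field is $\F_q$, because $p$ has order $\ell$ modulo $q-1$. Lift the $P_j$ to $R$ without changing their degrees, take every $v_j = 1$, and let every $A_i$ be a full set of representatives for $R/\pp$. Then $\zz_A = \zz$ and $\delta = (q-1)d$. Now use a) and (\ref{EQUAL}) with $a = q$, $k = d$.

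\smallskip \noindent
c) Use a) and (\ref{EQUAL}) with $a = 2$, $k = \delta$.
\end{proof}

\noindent
The Alon-F\"uredi Theorem can itself be proved this way. Over any field, read ``is nonzero'' for ``has valuation $0$'' and ``is zero'' for ``has positive valuation.'' The division step then gives the case of a polynomial that is nonzero at just one point of a box, and Lemma \ref{ISOLATE} reduces the general case to that one.

\subsection{A Deduction From the Unrestricted Case}
Clark, Forrow and Schmitt ask how much of Theorem \ref{MAIN} follows combinatorially from Theorem \ref{CW}b). As reported in \cite[\S 3.3]{CFS17}, an argument of this kind in \cite{CGPT06} shows that a polynomial of degree $d$ over $\F_p$ with a zero in $\{0,1\}^n$ has at least $2^{n - (\log_2 p)(p-1)d}$ such zeros. Isolation removes the factor $\log_2 p$, and it needs only Chevalley's Theorem.

For nonempty $Z \subset \{0,1\}^n$, take $I = \{ i \mid B_i = \{0,1\} \}$ in Lemma \ref{ISOLATE}. We get a point $z \in Z$ such that
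\begin{equation}
\label{FACE}
\text{no other point of $Z$ agrees with $z$ outside $I$, and } \# Z \geq 2^{n - \# I}.
\end{equation}
Now let $Z \neq \varnothing$ be the set of Boolean solutions of a system over $\F_q$ whose degrees sum to $d$. Put $t_i = z_i$ for $i \notin I$ and, adapting Schanuel's substitution, $t_i = z_i + (1-2z_i)u_i^{q-1}$ for $i \in I$. The new system has degrees summing to at most $(q-1)d$, and its only solution in $\F_q^I$ is $u = 0$. By Theorem \ref{CW}a), $\# I \leq (q-1)d$. So $\# Z \geq 2^{n-(q-1)d}$, which is Theorem \ref{MAIN}c) with every $v_j = 1$.

\section{A Combinatorial Application}
\noindent
The \textbf{Davenport constant} $D(G)$ of a finite commutative group $G$ is the least length that forces a sequence in $G$ to have a nonempty subsequence with sum $0$. In \cite[\S 4.1]{CFS17} the following known result is derived from Theorem \ref{MAIN} when $G$ is a $p$-group. Since Lemma \ref{ISOLATE} involves no polynomials, it gives the result for every $G$.

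\begin{thm}(Olson \cite{Olson69} for $g = 0$; Chang, Chen, Qu, Wang and Zhang \cite{CCQWZ11})
Let $g,g_1,\ldots,g_n \in G$ and $Z = \{ x \in \{0,1\}^n \mid \sum_i x_i g_i = g \}$. Then $Z$ is empty or $\# Z \geq 2^{n+1-D(G)}$.
\end{thm}
\begin{proof}
Suppose $Z \neq \varnothing$, and take $z$ and $I$ as in (\ref{FACE}). If $\sum_{i \in J} (1-2z_i) g_i = 0$ for some nonempty $J \subset I$, then switching the coordinates of $z$ indexed by $J$ gives another point of $Z$, contrary to (\ref{FACE}). Hence $\# I \leq D(G) - 1$.
\end{proof}

\end{document}
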